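\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[A short proof of higher derivative estimates]{A short proof of the higher derivative estimates for Stokes equations with closely spaced rigid inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li, Teng, and Zhang estimated the derivatives of all orders of a two-dimensional Stokes flow between two nearly touching rigid inclusions by constructing sequences of approximate solutions. We give a short proof of their upper and lower bounds that uses no approximate solutions. One weighted Schauder estimate, applied to the horizontal derivatives of the stream function, controls the flow in the gap in terms of four numbers. One energy comparison bounds these numbers. For the derivatives of order $m+1$ of the velocity, the argument uses only $C^{m+1,\gamma}$ regularity of the inclusions.
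\end{abstract}

\maketitle

\section{Introduction}

Consider two rigid particles $D_1$ and $D_2$ in a smooth bounded domain $D\subset\mathbb R^2$, with
\[
\ve:=\dist(D_1,D_2)>0,\qquad \dist(D_1\cup D_2,\partial D)>\kappa_0>0.
\]
Fix an integer $m\ge0$ and $\gamma\in(0,1)$, and suppose that $\partial D_1$ and $\partial D_2$ are of class $C^{m+1,\gamma}$ uniformly in $\ve$. The fluid occupies $\Omega:=D\setminus\overline{D_1\cup D_2}$, and its velocity and pressure satisfy
\begin{equation}\label{main}
\begin{cases}
\mu\Delta\bu=\nabla p,\quad \nabla\cdot\bu=0&\text{in }\Omega,\\
\bu|_+=\bu|_-&\text{on }\partial D_i,\ i=1,2,\\
e(\bu)=0&\text{in }D_i,\ i=1,2,\\
\int_{\partial D_i}\br\cdot\sigma[\bu,p]\nu=0&\text{for every rigid motion }\br,\ i=1,2,\\
\bu=\bphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\mu>0$, $e(\bu)=\frac12(\nabla\bu+(\nabla\bu)^T)$, $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$, and $\nu$ is the outer unit normal of $D_i$. The datum $\bphi$ has zero total flux through $\partial D$.

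The stress may blow up between the particles as $\ve\to0$. Ammari, Kang, Kim, and Yu \cite{AKKY} found the rate $\ve^{-1/2}$ for two disks. Li and Xu \cite{LX} treated convex inclusions and derivatives of order at most two. Dong, Li, Teng, and Zhang \cite{DLTZ} obtained estimates of all orders. For each of the three basic rigid motions, they construct a sequence of divergence-free auxiliary fields and pressures that successively reduce the error in the equations. They then apply an energy iteration and take the bounds for the velocities of the particles from \cite{LX}. This scheme has since been extended to three dimensions \cite{DLTZ3} and to the Navier--Stokes equations \cite{LLZ}.

We prove the three theorems of \cite{DLTZ} by a different route, which has two parts. Let $\delta$ be the local width of the gap.

First, we differentiate the stream function along the gap. Its horizontal derivatives are again biharmonic, so a single weighted Schauder estimate applies to all of them. The walls have slope $O(\delta^{1/2})$, and the chain rule shows that each horizontal derivative costs only a factor $\delta^{-1/2}$ in the boundary data. The Stokes equations then give all the other derivatives.

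Second, we compare $\bu$ with the flow in which the two particles move as one body and no fluid passes between them. The energy of the difference is bounded below by a large quadratic form in the relative motion, and above by a linear form. This bounds the relative motion.

The individual tools are classical. The local estimate is a form of Saint-Venant's principle \cite{Knowles}, which also underlies the iteration in \cite{LLBY,LX}, and it is closed by absorption as in \cite{Simon}. Stream functions and the reduction of the energy to vertical segments are standard in lubrication theory; see \cite{GVH,Wilkening}. Comparison with a problem in which the inclusions are tied together is familiar from the conductivity problem; see, for instance, \cite{GN}. We use no result of \cite{DLTZ} or \cite{LX}. Apart from basic Stokes theory, we quote only the local Schauder estimate, Whitney's extension theorem, and the existence of a regularized distance.

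We now describe the geometry, following \cite{DLTZ}. Choose coordinates so that the closest points of the inclusions are $P_1=(0,\ve/2)$ and $P_2=(0,-\ve/2)$. For $|x_1|\le2R$, the facing parts of $\partial D_1$ and $\partial D_2$ are the graphs $\Gamma^+$ and $\Gamma^-$ of
\[
g_+(x_1)=\frac\ve2+h_1(x_1),\qquad g_-(x_1)=-\frac\ve2-h_2(x_1),
\]
where
\begin{equation}\label{geom}
h_1+h_2\ge\kappa x_1^2,\qquad |h_i|\le Cx_1^2,\qquad |h_i'|\le C|x_1|,\qquad \|h_i\|_{C^{m+1,\gamma}}\le C.
\end{equation}
The width $\delta(x_1):=g_+(x_1)-g_-(x_1)$ is comparable to $\ve+x_1^2$. The neck region is
\[
\Omega_\rho:=\{x: |x_1|<\rho,\ g_-(x_1)<x_2<g_+(x_1)\},\qquad 0<\rho\le2R.
\]
The geometry is understood to degenerate only at the origin, as is implicit in \cite{DLTZ}. That is, the $D_i$ are simply connected, and for each fixed $\rho$ the set $\Omega\setminus\overline{\Omega}_\rho$ is a connected Lipschitz domain on which $\dist(x,D_1)+\dist(x,D_2)$ is bounded below, uniformly in $\ve$. Constants $C$ may depend on $m$, $\mu$, $\bphi$, and these geometric bounds, but not on $\ve$. Throughout, $z$ is any point of $\Omega_R$ with $|z_1|=R/2$.

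\subsection{Upper Bounds of the Higher Derivatives}
The main result is \cite[Theorem 1.1]{DLTZ}.

\begin{theorem}\label{thm1}
Let $m\ge0$, let $\bphi\in C^{m+1,\alpha}(\partial D;\mathbb R^2)$ with $0<\alpha<1$, and let $(\bu,p)$ solve \eqref{main}. If $\ve$ is sufficiently small, then for $x\in\Omega_R$,
\[
\text{\rm(i)}\quad |\nabla\bu(x)|\le\frac{C\sqrt\ve}{\ve+x_1^2}+C,\qquad
|p(x)-p(z)|\le\frac{C\sqrt\ve}{(\ve+x_1^2)^{3/2}}+C,
\]
and, when $m\ge1$,
\[
\text{\rm(ii)}\quad |\nabla^{m+1}\bu(x)|+|\nabla^mp(x)|\le\frac{C\sqrt\ve}{(\ve+x_1^2)^{\frac{m+3}2}}+C.
\]
\end{theorem}

Symmetry improves the exponent by one half \cite[Theorem 1.2]{DLTZ}.

\begin{theorem}\label{thm2}
Suppose in addition that $D$ and $D_1\cup D_2$ are symmetric about both axes, so that $h_1=h_2$, and that $\bphi(-x)=-\bphi(x)$. Then for $m\ge0$ and $x\in\Omega_R$,
\[
|\nabla^{m+1}\bu(x)|+|\nabla^m(p(x)-p(z))|\le\frac{C\sqrt\ve}{(\ve+x_1^2)^{\frac{m+2}2}}+C.
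\]
In particular, $|\nabla^m\sigma[\bu,p-p(z)]|$ obeys the same bound.
\end{theorem}

\subsection{Lower Bounds of the Higher Derivatives}
Let $D_i=D_i^0+P_i$, where $D_1^0$ and $D_2^0$ are fixed and touch at the origin, and put $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$. Let $(\bu^*,p^*)$ be the variational solution of the touching problem. Thus $\bu^*$ minimizes $\int_D|e(\bv)|^2$ among divergence-free $\bv\in H^1(D;\mathbb R^2)$ that equal $\bphi$ on $\partial D$ and coincide with a single rigid motion on $D_1^0\cup D_2^0$, and $p^*$ is its pressure in $\Omega^0$. Set
\[
B[\bphi]:=\int_{\partial D_1^0}(1,0)\cdot\sigma[\bu^*,p^*]\nu .
\]
This is the factor $\tilde b_1^{*1}[\bphi]$ of \cite{LX,DLTZ}. The next result is \cite[Theorem 1.3]{DLTZ}, and it shows that Theorem \ref{thm2} is sharp.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, let $h_1=h_2=x_1^2/2$ and $B[\bphi]\ne0$. For each $m\ge0$ there are $r,c_0>0$ such that, for all sufficiently small $\ve$,
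\[
|\partial_1^m\partial_2\bu^{(1)}(r\sqrt\ve,0)|\ge c_0|B[\bphi]|\,\ve^{-\frac{m+1}2}.
\]
The same lower bound holds for $|\partial_1^m\sigma[\bu,p-p(z)]|(r\sqrt\ve,0)$.
\end{theorem}

\begin{remark}
The auxiliary functions of \cite{DLTZ} are also designed to display the singular terms explicitly, up to a bounded remainder. We do not pursue such expansions, since the three theorems do not need them.
\end{remark}

Section \ref{sec2} introduces the stream function and proves the weighted Schauder estimate. Sections \ref{sec3} and \ref{sec4} carry out the two parts of the argument. The theorems are deduced in Section \ref{sec5}.

\section{Preliminary results}\label{sec2}

\subsection{The energy and the stream function}
Let $\mathcal A$ be the space of divergence-free fields in $H^1(D;\mathbb R^2)$ that are rigid on each $D_i$. Set
\[
V=\mathcal A\cap H^1_0(D;\mathbb R^2),\qquad \cE(\bv,\bv')=\int_De(\bv):e(\bv').
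\]
For $\bv\in V$ we have $\int_D|\nabla\bv|^2=2\cE(\bv,\bv)$. Integration by parts in \eqref{main} gives
\begin{equation}\label{weak}
\cE(\bu,\bv)=0\qquad\text{for all }\bv\in V.
\end{equation}
Solving the divergence equation in $\Omega\setminus\overline\Omega_R$ (see \cite[Chapter III]{Galdi}), we obtain $\bu_0\in\mathcal A$ that equals $\bphi$ on $\partial D$, vanishes on $D_1\cup D_2\cup\Omega_R$, and has $\|\bu_0\|_{H^1}\le C$. By \eqref{weak}, $\bu$ minimizes the energy in $\bu_0+V$, so $\|\bu\|_{H^1(D)}\le C$. Standard Stokes regularity then gives, for each fixed $\rho\in(0,R/2]$,
\begin{equation}\label{outer}
\|\bu\|_{C^{m+1}(\Omega\setminus\Omega_\rho)}+\|p-p(z)\|_{C^m(\Omega\setminus\Omega_\rho)}\le C_\rho.
\end{equation}
We may therefore decrease $R$, and we assume from now on that $|g_\pm'|\le1/8$ and $\delta\le R/2\le1$ for $|x_1|\le2R$.

Write $\nabla^\perp=(\partial_2,-\partial_1)$. The rigid motions are the fields $\nabla^\perp\ell$ with $\ell$ in the space $\mathcal P$ of polynomials
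\begin{equation}\label{ell}
\ell(x)=ax_2+bx_1+c+\omega|x|^2 .
\end{equation}
Let $\bv\in\mathcal A$ equal $\br_i$ on $D_i$. In $\Omega_{2R}$ we can write $\bv-\br_2=\nabla^\perp w$. Since $\nabla w=0$ on $\Gamma^-$, we may normalize $w$ to vanish there. Since $\nabla^\perp w=\br_1-\br_2$ on $\Gamma^+$, there is a unique $\ell\in\mathcal P$ such that
\begin{equation}\label{bc}
(w,\nabla w)=(\ell,\nabla\ell)\ \text{ on }\Gamma^+,\qquad (w,\nabla w)=0\ \text{ on }\Gamma^-.
\end{equation}
Both $w=w[\bv]$ and $\ell=\ell[\bv]$ are linear in $\bv$. If $\bv$ solves the Stokes equations in $\Omega_{2R}$, then $w$ is biharmonic.

The numbers $a,b,\omega$ describe the relative motion of the particles. The fourth number $c$ records the flux through the neck. It cannot be ignored: a field that vanishes on both walls and has flux $c$ is of size at least $|c|/\delta$ somewhere on each cross-section. Put
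\[
\|\ell\|=|a|+|b|+|c|+|\omega|,\qquad N(\ell)=|a|+|\omega|+\ve^{-1/2}|b|+\ve^{-1}|c|.
\]

\begin{lemma}\label{lem-energy}
For $\bv\in\mathcal A$ and small $\ve$,
\[
|\nabla\br_2|+\|\nabla^2w\|_{L^2(\Omega_{2R})}+\ve^{-1/4}N(\ell)\le C\|\bv\|_{H^1(D)}.
\]
\end{lemma}

\begin{proof}
The first two terms are controlled because $D_2$ contains a disk of fixed radius. Integrating over a vertical segment and using \eqref{bc}, we get
\[
a+2\omega g_+=\int_{g_-}^{g_+}\partial_2^2w\,dx_2,\qquad
c+bx_1+\omega x_1^2-\omega g_+^2=-\int_{g_-}^{g_+}x_2\,\partial_2^2w\,dx_2 .
\]
For $|x_1|\le\sqrt\ve$ we have $|g_\pm|\le C\ve$, and hence
\[
\ve^{-1}a^2+\ve^{-3}(c+bx_1+\omega x_1^2)^2\le C\int_{g_-}^{g_+}|\partial_2^2w|^2\,dx_2+C\ve\omega^2.
\]
Integrate over $|x_1|\le\sqrt\ve$ and substitute $x_1=\sqrt\ve X$. All norms on quadratic polynomials in $X$ are equivalent, so $\ve^{-1/2}N(\ell)^2\le C\|\nabla^2w\|_{L^2}^2+C\ve^{3/2}\omega^2$. The last term is absorbed by the left side.
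\end{proof}

\subsection{A weighted Schauder estimate}
For $|t|\le R$, the change of variables $x=(t,g_-(t))+\delta(t)y$ takes the part $|x_1-t|<s\delta(t)$ of the neck to a channel
\[
Q_s=\{|y_1|<s,\ G_-(y_1)<y_2<G_+(y_1)\}.
\]
On $[-2,2]$ the functions $G_\pm$ are uniformly bounded in $C^{m+1,\gamma}$, and $\frac12\le G_+-G_-\le\frac32$. We call the preimage of $Q_1$ the \emph{cell} at $t$. With $\tilde f(y)=f(x)$, set
\[
\|f\|_{k,t}=\|\tilde f\|_{C^{k,\gamma}(\overline Q_1)}.
\]
For a positive function $W(x_1)$, we write
\[
f=O_k(W)\quad\text{if}\quad \|f\|_{k,t}\le CW(t)\ \text{ for all }|t|\le R.
\]
This implies $|\nabla^if|\le C\delta^{-i}W$ in $\Omega_R$ for $i\le k$. Functions of $x_1$ alone, including traces $f(x_1,g_\pm(x_1))$, are regarded as functions independent of $x_2$. We have
\[
O_k(W)\,O_k(W')=O_k(WW'),\qquad \nabla O_k(W)=O_{k-1}(W/\delta).
\]
The index $k$ can always be lowered, and taking a trace preserves $O_k(W)$ for $k\le m+1$. By \eqref{geom},
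\begin{equation}\label{gder}
x_1=O_k(\delta^{1/2}),\quad x_2=O_k(\delta)\quad(k\ge0),\qquad
g_\pm^{(i)}=O_{m+1-i}(\delta^{1-i/2})\quad(1\le i\le m).
\end{equation}

We use the local Schauder estimate for the Stokes system with Dirichlet data; see \cite{ADN} for $k\ge2$ and \cite{GM} for $k=1$. Applied to the velocity $\nabla^\perp f$, it reads as follows. If $1\le k\le m+1$, $f\in H^2(Q_2)$ is biharmonic, and the right side below is finite, then $f\in C^{k+1,\gamma}(\overline Q_1)$ and
\begin{equation}\label{schauder}
\|f\|_{C^{k+1,\gamma}(\overline Q_1)}\le C\|f\|_{H^2(Q_2)}+C\sum_\pm\|(\nabla f)(\cdot,G_\pm(\cdot))\|_{C^{k,\gamma}([-2,2])}.
\end{equation}

The next lemma says that polynomially weighted bounds pass from the walls to the interior.

\begin{lemma}\label{lem-weight}
Let $1\le k\le m+1$ and $T\ge0$. Let $W\ge\delta^T$ be a linear combination, with nonnegative coefficients, of powers $\delta^s$ with $|s|\le T$. Suppose that $f$ is biharmonic in $\Omega_{2R}$, that $f=O_{k+1}(\delta^{-T})$, and that
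\[
\partial^\beta f|_{\Gamma^\pm}=O_k(\delta^{-|\beta|}W)\qquad\text{for }|\beta|\le1.
\]
Then $f=O_{k+1}(W)$, with a constant independent of $\ve$ and of the coefficients of $W$.
\end{lemma}

\begin{proof}
The quantity $M=\sup_{|t|\le R}\|f\|_{k+1,t}/W(t)$ is finite because $\ve>0$. We shall choose first $L\ge4$ and then $\delta_0>0$. The constants $C$ in this proof depend on neither. If $\delta(t)\ge\delta_0$, then $\|f\|_{k+1,t}/W(t)\le C\delta_0^{-2T}$.

Now let $\delta(t)<\delta_0$. Recall that $|t|\le C\delta(t)^{1/2}$ and $|\delta'|\le C\delta^{1/2}$. If $\delta_0$ is small in terms of $L$, the interval $|x_1-t|\le L\delta(t)$ therefore lies in $(-R,R)$, and on it $\frac12\le\delta/\delta(t)\le2$ and $W\le2^TW(t)$. Hence $F=\tilde f/W(t)$ satisfies
\[
\|F\|_{C^2(Q_L)}\le CM .
\]
On the two walls of $Q_L$, the functions $F$, $\nabla F$, and the tangential derivative of $\nabla F$ are bounded by $C$. Integrating along a wall, or using that the two walls are a fixed distance apart, we find
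\[
|\nabla F(y)-\nabla F(y')|\le C|y-y'|,\qquad |F(y)-F(y')-\nabla F(y')\cdot(y-y')|\le C|y-y'|^2
\]
for all $y,y'$ on the walls. By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}, these bounds give a function $H$ with $\|H\|_{C^{1,1}(\mathbb R^2)}\le C$ that agrees with $F$ to first order on both walls.

Take a cutoff $\eta(y_1)$ supported in $(-L,L)$, with $\eta=1$ on $[-2,2]$, $0\le\eta\le1$, and $|\eta'|^2+|\eta''|\le CL^{-2}$. Then $\eta^2(F-H)\in H^2_0(Q_L)$, so
\[
\int_{Q_L}\nabla^2F:\nabla^2\big(\eta^2(F-H)\big)=0.
\]
Expanding, and using $\|F-H\|_{C^1(Q_L)}\le C(M+1)$, we obtain
\[
\int_{Q_L}\eta^2|\nabla^2F|^2\le C\int_{Q_L}\Big(\eta|\nabla^2F|\Big(1+\frac{M+1}L\Big)+\frac{M(M+1)}{L^2}\Big).
\]
Since $|Q_L|\le CL$, Young's inequality gives $\int_{Q_2}|\nabla^2F|^2\le C(L+M^2/L)$. By Poincar\'e's inequality on vertical segments and the bounds on the walls, $\|F\|_{H^2(Q_2)}^2$ obeys the same bound. Now \eqref{schauder} yields
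\[
\|f\|_{k+1,t}/W(t)\le C_1\big(L^{1/2}+L^{-1/2}M\big),
\]
with $C_1\ge1$ independent of $L$. Choose $L=4C_1^2$. The two cases together give $M\le C\delta_0^{-2T}+2C_1^2+M/2$, which proves the lemma.
\end{proof}

\section{Estimates for the stream function}\label{sec3}

\begin{prop}\label{prop-neck}
Let $\bv\in\mathcal A$ satisfy $\|\bv\|_{H^1(D)}\le C$ and solve the Stokes equations in $\Omega_{2R}$. Let $w=w[\bv]$, write $\ell=\ell[\bv]$ as in \eqref{ell}, and set
\[
W=|c|+|b|\delta^{1/2}+(|a|+|\omega|)\delta+\delta^{m+4}.
\]
Then
\begin{equation}\label{tang}
\partial_1^jw=O_{m+2-j}(\delta^{-j/2}W)\qquad\text{for }0\le j\le m.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem-energy}, \eqref{bc}, and Poincar\'e's inequality, $\|\ell\|+\|\tilde w\|_{H^2(Q_2)}\le C$ at every $t$. So \eqref{schauder} gives the crude bound $w=O_{m+2}(1)$, and hence $\partial_1^jw=O_{m+2-j}(\delta^{-j})$. By \eqref{gder}, we also have
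\begin{equation}\label{ellbound}
\partial_1^n\ell=O_k(\delta^{-n/2}W)\qquad\text{for all }n,k\ge0.
\end{equation}

Let $0\le j\le m$, and assume \eqref{tang} for all orders less than $j$. Let $(g,\lambda)$ be $(g_+,\ell)$ or $(g_-,0)$, and let $\Phi=\partial^\beta(w-\lambda)$ with $|\beta|\le1$. By \eqref{bc}, $\Phi(x_1,g(x_1))\equiv0$. Differentiating this identity $j$ times shows that, on the wall, $\partial_1^j\Phi$ is a linear combination of the terms
\[
g^{(i_1)}\cdots g^{(i_s)}\,\partial_1^n\partial_2^s\Phi,\qquad s\ge1,\quad i_1,\dots,i_s\ge1,\quad n+i_1+\dots+i_s=j.
\]
(There are no such terms when $j=0$.) Here $n<j$ and $n+s\le j$. By \eqref{gder}, \eqref{ellbound}, and the induction hypothesis, each term is
\[
O_{m+1-j}\big(\delta^{s-(j-n)/2}\big)\;O_{m+1-j}\big(\delta^{-n/2-s-|\beta|}W\big)=O_{m+1-j}\big(\delta^{-j/2-|\beta|}W\big).
\]
By \eqref{ellbound}, $\partial_1^j\partial^\beta\lambda$ obeys the same bound, and so does the trace of $\partial^\beta\partial_1^jw$. Lemma \ref{lem-weight}, applied to the biharmonic function $\partial_1^jw$ with $k=m+1-j$, $T=m+4$, and the weight $\delta^{-j/2}W$, gives \eqref{tang}.
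\end{proof}

Note that the regularity of $\partial D_i$ beyond $C^{1,\gamma}$ was used only in the neck. We now return to the velocity and the pressure. Let $W$ be the weight associated with $\bu$.

\begin{corollary}\label{cor}
In $\Omega_R$ we have
\begin{equation}\label{vel}
|\nabla^{m+1}\bu|+|\nabla^mp|\le C|\partial_1^mp|+C\delta^{-2-m/2}W+C,
\end{equation}
and on each cell
\begin{equation}\label{oscp}
\osc\partial_1^jp\le C\delta^{-2-j/2}W\qquad(0\le j\le m).
\end{equation}
If $W\le C\sqrt\ve\,\delta^s+\delta^{m+4}$ with $s=1$ or $s=3/2$, then in $\Omega_R$
\begin{gather}
|\nabla\bu|\le C\sqrt\ve\,\delta^{s-2}+C,\qquad |p-p(z)|\le C\sqrt\ve\,\delta^{s-5/2}+C,\label{low}\\
|\nabla^{m+1}\bu|+|\nabla^mp|\le C\sqrt\ve\,\delta^{s-(m+5)/2}+C\qquad\text{if }m\ge1.\label{high}
\end{gather}
\end{corollary}

\begin{proof}
The vector $U=(\partial_1\bu^{(1)},\partial_1\bu^{(2)},\partial_2\bu^{(1)},p)$ contains $p$ and determines $\nabla\bu$. The Stokes equations give
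\[
\partial_2U=\partial_1\big(U_3,\ -U_1,\ \mu^{-1}U_4-U_1,\ \mu(U_2-U_3)\big).
\]
Hence $|\nabla^mU|\le C|\partial_1^mU|$. Since $\bu=\nabla^\perp w+\br_2$, the case $j=m$ of \eqref{tang} yields \eqref{vel}.

Next let $f=\partial_1^jw$. The interior estimate for the biharmonic function $\nabla^2\tilde f-\nabla^2\tilde f(y)$ gives
\[
|\nabla^3\tilde f(y)|\le C\|f\|_{2,t}\dist(y,\partial Q_1)^{\gamma-1}.
\]
Any two points of the Lipschitz domain $Q_1$ can be joined by a path along which $\dist(\cdot,\partial Q_1)^{\gamma-1}$ has bounded integral. As $\nabla\partial_1^jp=\mu\Delta\nabla^\perp f$, the oscillation of $\partial_1^jp$ on the cell is at most $C\delta(t)^{-2}\|f\|_{2,t}$. Thus \eqref{oscp} follows from \eqref{tang}.

The first bound in \eqref{low} is \eqref{tang} with $j=0$. For the second, by \eqref{outer} and reflection it suffices to consider $0\le x_1<R/2$. Set $t_0=x_1$ and $t_{n+1}=t_n+\delta(t_n)/2$, and stop once $t_n\ge R/2$. Summing \eqref{oscp} with $j=0$ over the cells at the points $t_n$, and using \eqref{outer}, we get
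\[
|p(x)-p(z)|\le C+C\int_{x_1}^R\frac{W}{\delta^3}\,dt\le C+C\sqrt\ve\int_{x_1}^R(\ve+t^2)^{s-3}\,dt\le C+C\sqrt\ve\,\delta(x_1)^{s-5/2}.
\]
Finally, if $m\ge1$, then $\partial_1^mp=\mu\,\partial_2\Delta\partial_1^{m-1}w$. By \eqref{tang} with $j=m-1$, this is at most $C\delta^{-(m+5)/2}W$ in absolute value. Inserting this in \eqref{vel} gives \eqref{high}.
\end{proof}

\section{Estimates for the relative motion}\label{sec4}

Let $V_0=\{\bv\in V:\ell[\bv]=0\}$, a closed subspace of $V$, and let $\bar\bu$ minimize the energy in $\bu_0+V_0$. Since $\ell[\bu_0]=0$, we have
\begin{equation}\label{locked}
\ell[\bar\bu]=0,\qquad \|\bar\bu\|_{H^1(D)}\le C,\qquad \cE(\bar\bu,\bv)=0\quad\text{for }\bv\in V_0.
\end{equation}
The space $V_0$ contains $\nabla^\perp\zeta$ for every $\zeta\in C_c^\infty(\Omega_{2R})$, so $\bar\bu$ solves the Stokes equations in the neck. Proposition \ref{prop-neck} applies with $W=\delta^{m+4}$ and gives
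\begin{equation}\label{decay}
|e(\bar\bu)|\le C\delta^2\qquad\text{in }\Omega_R.
\end{equation}

We also need a smooth cutoff $\chi$ that equals $1$ near $\overline D_1$, vanishes near $\overline D_2\cup(\mathbb R^2\setminus D)$, and satisfies
\begin{equation}\label{chi}
|\nabla^k\chi|\le C\delta^{-k}\ \text{ in }\Omega_R,\qquad |\nabla^k\chi|\le C\ \text{ elsewhere}\qquad(k\le3).
\end{equation}
To obtain it, let $d_1$ and $d_0$ be regularized distances to these two closed sets. They are comparable to the true distances and satisfy $|\nabla^kd_i|\le C_kd_i^{1-k}$ \cite[Chapter VI, Theorem 2]{Stein}. Take $\chi=\theta(d_0/(d_0+d_1))$, where $\theta$ is smooth, $\theta=0$ on $[0,\frac13]$, and $\theta=1$ on $[\frac23,1]$. Then \eqref{chi} holds because $d_0+d_1$ is comparable to $\delta$ in $\Omega_R$ and is bounded below in $\Omega\setminus\Omega_R$.

For each $\ell\in\mathcal P$, the field $\nabla^\perp(\chi\ell)$ belongs to $V$, and $\ell[\nabla^\perp(\chi\ell)]=\ell$. Define the linear form
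\[
\Lambda(\ell)=-\cE\big(\bar\bu,\nabla^\perp(\chi\ell)\big).
\]
In $\Omega_R$ the integrand is at most $C\|\ell\|$, by \eqref{decay} and \eqref{chi}. Using \eqref{locked} outside $\Omega_R$, we conclude that $|\Lambda(\ell)|\le C\|\ell\|$.

\begin{prop}\label{prop-coef}
For $\ell=\ell[\bu]$,
\begin{equation}\label{key}
C^{-1}\ve^{-1/2}N(\ell)^2\le\cE(\bu-\bar\bu,\bu-\bar\bu)=\Lambda(\ell)\le C\|\ell\|.
\end{equation}
Consequently,
\begin{equation}\label{coef}
|a|+|\omega|\le C\sqrt\ve,\qquad |b|\le C\ve,\qquad |c|\le C\ve^{3/2}.
\end{equation}
\end{prop}

\begin{proof}
The field $\bv=\bu-\bar\bu$ lies in $V$ and has $\ell[\bv]=\ell$. So the first inequality is Lemma \ref{lem-energy}. Moreover $\bv-\nabla^\perp(\chi\ell)\in V_0$. By \eqref{weak} and \eqref{locked},
\[
\cE(\bv,\bv)=-\cE(\bar\bu,\bv)=\Lambda(\ell).
\]
This proves \eqref{key}. Since $\|\ell\|\le N(\ell)$, it follows that $N(\ell)\le C\sqrt\ve$, which is \eqref{coef}.
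\end{proof}

\section{Proofs of the main theorems}\label{sec5}

\subsection{Upper bounds for the higher derivatives}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\ve\le\delta$, \eqref{coef} gives
\begin{equation}\label{W1}
W\le C\sqrt\ve\,\delta+\delta^{m+4}.
\end{equation}
Assertions (i) and (ii) are \eqref{low} and \eqref{high} with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $S(x_1,x_2)=(x_1,-x_2)$. Split $\bphi$ into the two parts $\frac12(\bphi(x)\pm S\bphi(Sx))$. Both are odd and have zero total flux, and we treat them separately. By uniqueness, we may thus assume that
\[
\bu(-x)=-\bu(x),\qquad S\bu(Sx)=\pm\bu(x).
\]
Let $\Psi$ be the stream function of $\bu$ in the neck with $\Psi(0)=0$. It agrees to first order with a unique $\ell_\pm\in\mathcal P$ on $\Gamma^\pm$, and $\ell=\ell_+-\ell_-$. Since $\bu$ is odd, $\Psi$ is even, so $\ell_-(x)=\ell_+(-x)$. Hence $\ell$ is odd, that is,
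\begin{equation}\label{odd}
c=\omega=0.
\end{equation}

\textbf{Case 1: $S\bu(Sx)=\bu(x)$.} Then $\Psi(Sx)=-\Psi(x)$, so $\ell_-(x)=-\ell_+(Sx)$. Thus $\ell$ is even in $x_2$, and $a=0$. Now \eqref{key} reads $\ve^{-3/2}b^2\le C|b|$, so $|b|\le C\ve^{3/2}$. Therefore $W\le C\sqrt\ve\,\delta^{3/2}+\delta^{m+4}$, and \eqref{low} and \eqref{high} with $s=3/2$ give the result.

\textbf{Case 2: $S\bu(Sx)=-\bu(x)$.} After adding a constant, $p$ is odd in $x_2$. Then $\partial_1^mp$ vanishes on $\{x_2=0\}$, and \eqref{oscp} gives $|\partial_1^mp|\le C\delta^{-2-m/2}W$. The result follows from \eqref{vel} and \eqref{W1}.
\end{proof}

\subsection{Lower bounds for the higher derivatives}
We now work in the setting of Theorem \ref{thm3}. The walls are parabolas, so Proposition \ref{prop-neck} holds for every $m$. We first identify the limit of $\Lambda(x_2)$.

\begin{lemma}\label{lem-limit}
The stress $\sigma[\bu^*,p^*]$ is bounded, and $2\mu\Lambda(x_2)\to B[\bphi]$ as $\ve\to0$.
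\end{lemma}

\begin{proof}
By \eqref{locked} and \eqref{chi}, every sequence $\ve\to0$ has a subsequence along which $\bar\bu\rightharpoonup\bu'$ in $H^1(D)$ and $\chi\to\chi^0$ in $C^2_{\rm loc}(\mathbb R^2\setminus\{0\})$. The field $\bu'$ is divergence free, equals $\bphi$ on $\partial D$, and is a single rigid motion on $K=\overline{D_1^0\cup D_2^0}$.

A divergence-free $\bv\in H^1_0(D)$ that equals a single rigid motion near $K$ belongs to $V_0$ for small $\ve$. Hence $\cE(\bu',\bv)=0$ for such $\bv$. In particular, $\bu'$ solves the Stokes equations in $\Omega^0$ with some pressure $p'$. By Proposition \ref{prop-neck} with $m=1$, $\nabla\bar\bu$ and $\nabla^2\bar\bu$ are uniformly bounded in $\Omega_R$. So $\nabla\bu'$ and $\nabla p'$ are bounded in the two cusps of $\Omega^0$, and $\sigma'=\sigma[\bu',p']$ is bounded in $\Omega^0$.

Green's formula
\begin{equation}\label{green}
2\mu\int_{\Omega^0}e(\bu'):e(\bv)=-\int_{\partial D_1^0\cup\partial D_2^0}\bv\cdot\sigma'\nu
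\end{equation}
therefore holds for every divergence-free $\bv\in H^1_0(D)$. It also holds for $\bv^0=\nabla^\perp(\chi^0x_2)$, which is bounded and has integrable gradient. Indeed, remove the parts $|x_1|<\rho$ of the cusps and let $\rho\to0$. The cuts have length $\rho^2$, and the traces of these fields on them are bounded in $L^2$, so the extra boundary terms tend to zero.

Let $\zeta\in C_c^\infty(D)$ equal $1$ near $K$. Taking $\bv=\nabla^\perp(\zeta\ell)$ with $\ell\in\mathcal P$ in \eqref{green} shows that the total force and torque on $K$ vanish. Then \eqref{green} gives $\cE(\bu',\bv)=0$ for every divergence-free $\bv\in H_0^1(D)$ that is a single rigid motion on $K$. Thus $\bu'=\bu^*$, and $p'-p^*$ is constant. Away from the origin, $\bv^0=(1,0)$ on $\partial D_1^0$ and $\bv^0=0$ on $\partial D_2^0$. Hence
\[
-2\mu\int_{\Omega^0}e(\bu^*):e(\bv^0)=B[\bphi].
\]
The left side is the limit of $2\mu\Lambda(x_2)$. Indeed, the disk $|x|<\rho$ contributes $O(\rho)$ to $\Lambda(x_2)$ uniformly in $\ve$, by \eqref{decay} and \eqref{chi}. Outside this disk, $e(\bar\bu)$ converges weakly and $\nabla^2(\chi x_2)$ converges uniformly. The limit does not depend on the subsequence, and the lemma follows.
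\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step I. A lower bound for $|a|$.} Let $\bv=\nabla^\perp(\chi x_2)$. In $\Omega_R$ we have $|x_2|\le\delta$, so $|\nabla\bv|\le C/\delta$ there, and $\cE(\bv,\bv)\le C\ve^{-1/2}$. By \eqref{weak}, $\Lambda(x_2)=\cE(\bu-\bar\bu,\bv)$. The Cauchy--Schwarz inequality, \eqref{key}, \eqref{odd}, and \eqref{coef} give
\[
\Lambda(x_2)^2\le C\ve^{-1/2}\Lambda(ax_2+bx_1)\le C\ve^{-1/2}\big(|a|\,|\Lambda(x_2)|+\ve\big).
\]
By Lemma \ref{lem-limit}, it follows that for small $\ve$,
\begin{equation}\label{alow}
|a|\ge C^{-1}|B[\bphi]|\sqrt\ve.
\end{equation}

\textbf{Step II. The profile in the gap.} On the fixed set $\{|X|\le1,\ |Y|\le(1+X^2)/2\}$, define
\[
f_\ve(X,Y)=\frac{w(\sqrt\ve X,\ve Y)}{a\ve}.
\]
By \eqref{tang}, \eqref{W1}, and \eqref{alow}, the family $f_\ve$ is bounded in every $C^k$. The equation $\Delta^2w=0$ and the boundary conditions \eqref{bc}, with $\omega=0$, become
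\[
(\partial_Y^2+\ve\partial_X^2)^2f_\ve=0,\qquad \int_{-(1+X^2)/2}^{(1+X^2)/2}\partial_Y^2f_\ve\,dY=1.
\]
For any limit point $f$ of $f_\ve$, the function $\partial_Y^2f$ is therefore affine in $Y$. Its value at $Y=0$ equals its mean, which is $(1+X^2)^{-1}$. Hence
\[
\partial_Y^2f_\ve(\cdot,0)\to(1+X^2)^{-1}\qquad\text{in }C^m([-1,1]).
\]
The function $(1+X^2)^{-1}$ is analytic and is not a polynomial, so its $m$-th derivative has a nonzero value $\tau$ at some $r\in(0,1)$. In fact every sufficiently small $r>0$ will do. Since $\bu=\nabla^\perp w+\br_2$, at the point $(r\sqrt\ve,0)$ we get
\[
\partial_1^m\partial_2\bu^{(1)}=a\ve^{-1-m/2}(\tau+o(1))+O(1),\qquad
\partial_1^{m+1}\bu^{(2)}=O(|a|\ve^{-m/2})+O(1).
\]
Together with \eqref{alow}, the first formula proves the bound for the velocity. The two formulas prove the bound for the stress, because its off-diagonal entry is $\mu(\partial_2\bu^{(1)}+\partial_1\bu^{(2)})$.
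\end{proof}

\end{document}
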